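\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Sharp mean-width and Bernstein-type bounds for $L_p$-centroid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a centered log-concave probability measure on $\R^n$ whose covariance matrix has eigenvalues $\lambda_1^2\ge\dots\ge\lambda_n^2$. We prove that its $L_p$-centroid bodies satisfy
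\[
\sqrt n\,M^*(Z_p(\mu))\le C\Big(\sqrt{p\,\textstyle\sum_i\lambda_i^2}+p\,\max_i\lambda_i\sqrt{\log(1+i)}\Big).
\]
This is sharp for every $n$, every $p\ge1$ and every covariance matrix. It improves a theorem of E.~Milman, as well as the recent estimates of Bizeul and of Giannopoulos--Pafis--Tziotziou. For isotropic $\mu$, it extends Paouris' bound $M^*(Z_p(\mu))\le C\sqrt p$ from $p\le\sqrt n$ to the optimal range $p\le n/\log n$. In the isotropic case we prove more: one convex body $T$, of mean-width at most a constant times that of the unit ball of $\ell_1^n$, satisfies $Z_p(\mu)\subset C(\sqrt p\,B_2^n+pT)$ for all $p$. New covering estimates follow.
\end{abstract}

\section{Introduction}

Let $\mu$ be a log-concave probability measure on $\R^n$, that is, one with a density $e^{-V}$, where $V:\R^n\to\R\cup\{+\infty\}$ is convex. It is called centered if its barycenter is $0$, and isotropic if moreover its covariance matrix $\Cov(\mu)$ is the identity. The letters $c,C,C_1,\dots$ stand for positive universal constants; the unnumbered ones may change from line to line. Two-sided estimates with such constants are written $\simeq$.

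For $p\ge1$, the $L_p$-centroid body $Z_p(\mu)$ of Lutwak and Zhang is the origin-symmetric convex body with support function
\[
h_{Z_p(\mu)}(\theta)=\Big(\int|\ip{x,\theta}|^p\,d\mu(x)\Big)^{1/p}.
\]
We refer to \cite{BGVV} for the theory of these bodies. In particular,
\begin{equation}\label{eq:borell}
Z_p(\mu)\subset Z_q(\mu)\subset C\frac qp Z_p(\mu),\qquad 1\le p\le q,
\end{equation}
and $K\subset CZ_n(\mu_K)$ when $\mu_K$ is the uniform probability measure on a centered convex body $K$. The (half) mean-width $M^*(K)$ is the average of $h_K$ over the unit sphere. Our aim is to determine how large $M^*(Z_p(\mu))$ can be.

\subsection{Mean Width In Isotropic Position}

Let $\mu$ be isotropic. Paouris \cite{Pa} showed that $M^*(Z_p(\mu))\le C\sqrt p$ for $p\le\sqrt n$. E.~Milman \cite{Mi} covered all $p\le n$ at the price of logarithmic factors, and deduced that $M^*(K)\le C\sqrt n\log^2(1+n)$ when $K$ is origin-symmetric and $\mu_K$ is isotropic. After an independent line of progress on the variance conjecture, Bizeul \cite{Bi} obtained the optimal bound $M^*(K)\le C\sqrt{n\log(1+n)}$; see also Brazitikos--Pandis \cite{BP} and, for a different position, Paouris--Pathak \cite{PP}. By applying Bizeul's theorem to $p$-dimensional marginals, Giannopoulos, Pafis and Tziotziou \cite{GPT} showed that
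\begin{equation}\label{eq:GPT}
M^*(Z_p(\mu))\le C\sqrt{p\log(1+p)},\qquad 1\le p\le n .
\end{equation}
To our knowledge, the order of the worst case was thus known only for $p\le C\sqrt n$ and for $p\ge cn$. We find it for all $p$.

\begin{thm}\label{thm:iso}
For every isotropic log-concave probability measure $\mu$ on $\R^n$ and every $p\ge1$,
\[
M^*(Z_p(\mu))\le C\Big(\sqrt p+p\sqrt{\frac{\log(1+n)}n}\Big).
\]
\end{thm}

The logarithm in \eqref{eq:GPT} therefore disappears for all $p\le n/\log(1+n)$. The product exponential measure shows that this range cannot be enlarged.

\subsection{Mean Width In Arbitrary Position}

Let $\lambda_1^2\ge\dots\ge\lambda_n^2>0$ be the eigenvalues of $\Cov(\mu)$. The main theorem of \cite{Mi} states that for centered $\mu$,
\begin{equation}\label{eq:milman}
M^*(Z_p(\mu))\le C\,\mathrm{Rad}(X_{Z_p(\mu)})\,\frac1{\sqrt n}\sum_{i=1}^n\max\Big(\sqrt{\frac pi},\frac pi\Big)\lambda_i .
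\end{equation}
Here $1\le\mathrm{Rad}(X_{Z_p(\mu)})\le C\log(1+\min(p,n))$ is the norm of the Rademacher projection of the space with unit ball $Z_p(\mu)$. Set
\[
|\lambda|:=\Big(\sum_{i=1}^n\lambda_i^2\Big)^{1/2},\qquad \lambda_*:=\max_{1\le i\le n}\lambda_i\sqrt{\log(1+i)} .
\]
Our main result is the sharp form of \eqref{eq:milman}. Theorem \ref{thm:iso} is the case $\lambda_i\equiv1$.

\begin{thm}\label{thm:main}
For every centered log-concave probability measure $\mu$ on $\R^n$ and every $p\ge1$,
\[
M^*(Z_p(\mu))\le\frac C{\sqrt n}\big(\sqrt p\,|\lambda|+p\,\lambda_*\big).
\]
The reverse inequality holds, with another universal constant, for the law of $(\lambda_i\xi_i)_{i\le n}$, where the $\xi_i$ are independent two-sided exponential variables of variance one.
\end{thm}

In particular, $M^*(K)\le C\sqrt n\,\lambda_*$ for every centered convex body $K$, with $\lambda_*$ computed for $\mu_K$. The theorem improves \eqref{eq:milman} even if the Rademacher factor is deleted there, since
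\[
|\lambda|\le\sum_i\frac{\lambda_i}{\sqrt i}\qquad\text{and}\qquad \max_i\lambda_i\log(1+i)\le\sum_i\frac{\lambda_i}i .
\]
For example, take $\lambda_i=\log(1+i)^{-1/2}$ and $p=n$. Theorem \ref{thm:main} gives $C\sqrt n$. The bound \eqref{eq:milman} without its Rademacher factor, and the bound \eqref{eq:GPT} multiplied by $\lambda_1$, both give only $C\sqrt{n\log(1+n)}$.

\subsection{Bernstein's Inequality and Covering Estimates}

Bobkov and Nazarov \cite{BN} proved that $Z_p(\mu)\subset C(\sqrt p\,B_2^n+pB_1^n)$ when $\mu$ is isotropic and \emph{unconditional}, where $B_q^n$ is the unit ball of $\ell_q^n$. This is Bernstein's inequality for linear functionals. We show that unconditionality can be dropped, if $B_1^n$ is replaced by a body depending on $\mu$ whose mean-width obeys the same bound.

\begin{thm}\label{thm:bern}
For every isotropic log-concave probability measure $\mu$ on $\R^n$ there is an origin-symmetric convex body $T$ such that
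\[
M^*(T)\le C\sqrt{\frac{\log(1+n)}n}\qquad\text{and}\qquad Z_p(\mu)\subset C\big(\sqrt p\,B_2^n+p\,T\big)\quad\forall p\ge1 .
\]
\end{thm}

This contains Theorem \ref{thm:iso}. It also gives covering estimates that the mean-width of $Z_p(\mu)$ does not detect. Let $N(K,L)$ be the least number of translates of $L$ needed to cover $K$. Applying Sudakov's inequality $\log N(T,\varepsilon B_2^n)\le CnM^*(T)^2/\varepsilon^2$ with $\varepsilon=r/\sqrt p$, we obtain:

\begin{cor}\label{cor:cover}
For $\mu$ as in Theorem \ref{thm:bern} and all $p,r\ge1$,
\[
\log N\big(Z_p(\mu),Cr\sqrt p\,B_2^n\big)\le C\,\frac{p\log(1+n)}{r^2}.
\]
\end{cor}

Giannopoulos, Paouris and Valettas \cite{GPV} had the bound $C(n/r^2+\sqrt{np}/r)$ for $p\le n$, and the improvements for large $r$ that come from \cite{Mi} or \eqref{eq:GPT} are still at least $n/r^2$. Corollary \ref{cor:cover} replaces $n$ by $p\log(1+n)$. It is sharp whenever $C\le p/r^2\le\sqrt n$. Indeed, the product exponential measure has $Z_p\supset cpB_1^n$, and the covering numbers of $B_1^n$ are known \cite{Sc}.

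\subsection{Main Ingredient of Proof}

Let $H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ denote relative entropy, and let
\[
\Lambda^*(z):=\sup_{\theta\in\R^n}\Big(\ip{\theta,z}-\log\int e^{\ip{\theta,x}}d\mu(x)\Big)
\]
be the Cram\'er transform of $\mu$. The cheapest way to move the barycenter of $\mu$ to $z$ is an exponential tilt, which costs entropy $\Lambda^*(z)$. Its variance can be of order $\Lambda^*(z)^2$, already on the line. We show that for twice the cost one can keep the covariance bounded and stay close to a translate of $\mu$. Call $\mu$ \emph{regular} if its support is an ellipsoid, on which its density is smooth and positive up to the boundary.

\begin{thm}\label{thm:shift}
Let $\mu$ be centered, log-concave and regular, and let $\Lambda^*(z)<\infty$. There is a log-concave probability measure $\nu_z$ with barycenter $z$ such that:
\begin{enumerate}
\item[(i)] $H(\nu_z|\mu)\le2\Lambda^*(z)$ and $\Cov(\nu_z)\le C\Cov(\mu)$.
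\item[(ii)] If $\Cov(\mu)\le\Id$, then for every $1$-Lipschitz function $f$,
\[
\Big|\int f(x-z)\,d\nu_z(x)-\int f\,d\mu\Big|\le C\sqrt{\Lambda^*(2z)} .
\]
\end{enumerate}
\end{thm}

We use this to bound $\ip{b_t,z}$, where $b_t$ is minus the logarithmic gradient of a Gaussian convolution of $\mu$, evaluated at a random point. Under Eldan's stochastic localization \cite{El}, $b_t$ stays close to a Brownian motion up to time $c/\lambda_*^2$. Comparing localization martingales with Gaussian vectors is an idea of Eldan--Lehec \cite{EL}, developed by Bizeul--Klartag \cite{BK}. Gaussian convolution also underlies Bizeul's proof \cite{Bi}, though it is used differently there. Other borrowed arguments are credited where they occur.

Theorem \ref{thm:main} uses only part (i). Part (ii), and hence Theorem \ref{thm:bern}, relies on the recent solution of the Kannan--Lov\'asz--Simonovits (KLS) conjecture.

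\section{Preliminaries}\label{sec:prelim}

Let $G$ be a standard Gaussian vector in $\R^n$. For bounded $S\subset\R^n$, put
\[
|x|_S:=\sup_{z\in S}|\ip{x,z}|,\qquad w(S):=\E|G|_S .
\]
Thus $w(K)\simeq\sqrt n\,M^*(K)$ for origin-symmetric convex $K$. We abbreviate $Q[x]:=\ip{Qx,x}$, and we will often use the Gibbs inequality
\begin{equation}\label{eq:gibbs}
-\log\int e^g\,d\mu\le H(\nu|\mu)-\int g\,d\nu .
\end{equation}

We need three results from the recent literature. The upper bound in the first is the solution of the Slicing Problem, following work of Guan \cite{Gu}; the lower bound is classical.

\begin{thm}[Klartag--Lehec \cite{KL}]\label{thm:slicing}
If $f$ is a log-concave probability density on $\R^r$, then $c^r\le\|f\|_\infty\sqrt{\det\Cov(f)}\le C^r$.
\end{thm}

\begin{thm}[Letwin \cite{Le}; see also \cite{CK} and the appendix of \cite{Bi}]\label{thm:third}
If $Z$ is an isotropic log-concave random vector, then $\sum_{j,k}(\E Z_iZ_jZ_k)^2\le8$ for every $i$.
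\end{thm}

\begin{thm}[The KLS inequality \cite{BKL,BaK}]\label{thm:kls}
If $\nu$ is log-concave with $\Cov(\nu)\le\sigma^2\Id$, then for Lipschitz functions $f$,
\[
\Var_\nu f\le C\sigma^2\int|\nabla f|^2d\nu,\qquad \int\Big|f-\int f\,d\nu\Big|\,d\nu\le C\sigma\int|\nabla f|\,d\nu .
\]
\end{thm}
\noindent The two forms are equivalent by the inequalities of Cheeger and Buser--Ledoux; see \cite{BGVV}.

\medskip\noindent\textbf{Reductions.}
For the upper bounds we may assume that $\mu$ is even and regular. If $X,X'$ are independent with law $\mu$, then the law $\tilde\mu$ of $(X-X')/\sqrt2$ is even and log-concave, with the same covariance, and $Z_p(\mu)\subset\sqrt2Z_p(\tilde\mu)$ by Jensen's inequality. Now convolve $\tilde\mu$ with a narrow Gaussian, condition on a large centered ball, and restore the covariance by a linear map close to the identity. This gives even regular measures whose $L_p$-centroid bodies converge to $Z_p(\tilde\mu)$ for each $p$. In Theorem \ref{thm:bern}, the corresponding bodies $T$ are uniformly bounded, so a subsequence converges. Adding $n^{-1/2}B_2^n$ to the limit ensures non-empty interior.

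For even $\mu$, the set $D_p:=\{\Lambda^*\le p\}$ is closed, convex and origin-symmetric. We need one half of its comparison with $Z_p(\mu)$, due to Lata{\l}a and Wojtaszczyk \cite{LW}:
\begin{equation}\label{eq:LW}
Z_p(\mu)\subset CD_p,\qquad p\ge1 .
\end{equation}
Indeed, by \eqref{eq:borell} and the Paley--Zygmund inequality, the half-space $\{\ip{x,\theta}\ge h_{Z_p(\mu)}(\theta)/2\}$ has measure at least $e^{-Cp}$, with $C\ge1$. By \eqref{eq:gibbs}, the barycenter $z$ of $\mu$ conditioned on it has $\Lambda^*(z)\le Cp$. As $\Lambda^*$ is convex and vanishes at $0$, we get $z/C\in D_p$, so $h_{D_p}\ge h_{Z_p(\mu)}/(2C)$.

\medskip\noindent\textbf{Stochastic localization.}
The following facts are standard; see e.g.\ \cite{KLnotes}. Let $X\sim\mu$, with $\mu$ regular, let $W$ be an independent standard Brownian motion, and set $Y_t=tX+W_t$. Given the $\sigma$-field $\mathcal F_t$ generated by $(Y_s)_{s\le t}$, the law of $X$ is the log-concave measure
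\[
d\mu_t(x)\propto e^{\ip{Y_t,x}-t|x|^2/2}\,d\mu(x).
\]
Denote its barycenter by $a_t$ and its covariance by $A_t$. The process $B_t=Y_t-\int_0^ta_s\,ds$ is an $\mathcal F_t$-Brownian motion. For $f$ bounded on the support of $\mu$,
\begin{equation}\label{eq:sde}
d\int f\,d\mu_t=\int f(x)\ip{x-a_t,dB_t}\,d\mu_t(x).
\end{equation}
In particular,
\[
da_t=A_t\,dB_t,\qquad dA_t=\int(x-a_t)^{\otimes2}\ip{x-a_t,dB_t}\,d\mu_t(x)-A_t^2\,dt .
\]
We will work with the martingale
\begin{equation}\label{eq:b}
b_t:=Y_t-ta_t=B_t-\int_0^tsA_s\,dB_s .
\end{equation}
Fix $t>0$. By Pr\'ekopa's theorem, $\rho(y):=\int e^{-t|x-y|^2/2}d\mu(x)$ is log-concave. Its logarithmic gradient at $Y_t/t$ equals $-b_t$. Hence
\begin{equation}\label{eq:tangent}
\rho(Y_t/t+z)\le e^{-\ip{b_t,z}}\rho(Y_t/t)\qquad\forall z\in\R^n .
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:shift}}

Relative entropy and the Cram\'er transform are invariant under invertible linear maps, and $\Cov(\mu)^{1/2}$ is a contraction in part (ii). So we may assume that $\mu$ is isotropic. Let $\Omega$ be its support. A supporting hyperplane shows that $\Lambda^*=\infty$ outside the interior of $\Omega$. For $z$ in the interior and $s\ge1$, define
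\[
I_s(z):=\inf\{H(\nu|\mu)\;;\;\nu\text{ has barycenter }z,\ \Cov(\nu)\le s\,\Id\}.
\]

\medskip\noindent\emph{Step 1: the minimizer.}
For $\theta\in\R^n$ and a symmetric matrix $Q\ge0$, put
\[
g(x):=\ip{\theta,x-z}-\tfrac12Q[x-z],\qquad J_s(\theta,Q):=-\log\int e^g\,d\mu-\tfrac s2\Tr Q .
\]
By \eqref{eq:gibbs}, $I_s(z)\ge J_s(\theta,Q)$. Take a ball $\Omega'\subset\Omega$ centered at $z$, of radius at most $\sqrt{s/2}$. Then
\[
J_s(\theta,Q)\le-\tfrac s4\Tr Q-\log\int_{\Omega'}e^{\ip{\theta,x-z}}d\mu(x),
\]
which tends to $-\infty$ as $|\theta|+\Tr Q\to\infty$. So $J_s$ has a maximizer $(\theta,Q)$. Let $\nu$ be the log-concave probability measure proportional to $e^g\mu$ for this choice. The first-order conditions say that $\nu$ has barycenter $z$ and that
\begin{equation}\label{eq:kkt}
\Cov(\nu)\le s\,\Id,\qquad \Tr\big(Q(s\,\Id-\Cov(\nu))\big)=0 .
\end{equation}
It follows that $H(\nu|\mu)=J_s(\theta,Q)=I_s(z)$, and that
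\begin{equation}\label{eq:density}
\log\frac{d\nu}{d\mu}=g+I_s(z)+\tfrac s2\Tr Q .
\end{equation}
If $s>\operatorname{diam}(\Omega)^2$, then \eqref{eq:kkt} forces $Q=0$, and so $I_s(z)=\Lambda^*(z)$.

\medskip\noindent\emph{Step 2: the rank of $Q$.}
Let $F$ be the range of $Q$ and $r=\dim F$. By \eqref{eq:kkt}, $\Cov(\nu)$ acts on $F$ as $s\,\Id$. If $u$ is a unit eigenvector of $Q$ with eigenvalue $q>0$, the marginal of $\nu$ along $u$ has density $e^{-qx^2/2}$ times a log-concave function. Its variance $s$ is then at most $1/q$, by the Brascamp--Lieb inequality. Thus
\begin{equation}\label{eq:trace}
s\Tr Q\le r .
\end{equation}

We claim that $r\le CI_s(z)/\sqrt s$ when $s$ exceeds a universal constant. Assume $r\ge1$, and let $f_0,f_1$ be the densities of the marginals of $\mu,\nu$ on $F$. Their covariances are $\Id$ and $s\,\Id$, so Theorem \ref{thm:slicing} gives $\|f_1\|_\infty\le m^{-r}\|f_0\|_\infty$ with $m=c\sqrt s$. Let $\alpha\in(0,1)$. Integrating $f_0((1-\alpha)x_0+\alpha x)\ge f_0(x_0)^{1-\alpha}f_0(x)^\alpha$ in $x$ and maximizing over $x_0$ yields $\|f_0\|_\infty^{1-\alpha}\int f_0^\alpha\le\alpha^{-r}$. Passing to marginals does not increase relative entropy, so by Jensen's inequality
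\[
e^{-\alpha H(\nu|\mu)}\le\int f_1^{1-\alpha}f_0^\alpha\le m^{-(1-\alpha)r}\alpha^{-r}.
\]
Choose $\alpha=e^2/m$. Then $\alpha H(\nu|\mu)\ge r(2-\alpha\log m)\ge r$ for large $m$, proving the claim.

\medskip\noindent\emph{Step 3: proof of (i).}
By \eqref{eq:trace} and the claim, for large $s$,
\[
I_{4s}(z)\ge J_{4s}(\theta,Q)=I_s(z)-\tfrac32s\Tr Q\ge\Big(1-\frac C{\sqrt s}\Big)I_s(z).
\]
Fix a large universal $s_0\ge1$ and iterate along $s=4^js_0$, until $s>\operatorname{diam}(\Omega)^2$. This gives
\[
\Lambda^*(z)\ge\Big(1-\frac{2C}{\sqrt{s_0}}\Big)I_{s_0}(z)\ge\tfrac12I_{s_0}(z).
\]
Write $I=I_{s_0}$, and let $\nu_z,\theta_z$ be given by Step 1 with $s=s_0$. Part (i) follows. At $z=0$ we may take $(\theta,Q)=(0,0)$, so that $\nu_0=\mu$ and $\theta_0=0$.

\medskip\noindent\emph{Step 4: comparing two minimizers.}
Let $y,y'$ be interior points of $\Omega$, and set
\[
\delta:=y'-y,\qquad \Delta(y,y'):=I(y')-I(y)-\ip{\theta_y,\delta}.
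\]
We show that $\Delta=\Delta(y,y')\ge0$, and that for $1$-Lipschitz $f$,
\begin{equation}\label{eq:step}
\Big|\int f(x-y')\,d\nu_{y'}-\int f(x-y)\,d\nu_y\Big|\le C\big(\Delta+\sqrt\Delta\big).
\end{equation}
The argument adapts Cordero-Erausquin's transport inequality with a remainder term \cite{CE} to the constrained problem.

Let $Q$ be the matrix associated with $y$, and write $\nu_y=e^{-V}dx$ on $\Omega$, so that $\nabla^2V\ge Q$. Let $U$ be the Brenier map from $\nu_y$ to $\nu_{y'}$. Both densities are smooth and positive on the ellipsoid $\Omega$. Hence $U:\Omega\to\Omega$ is smooth up to the boundary, with $DU$ symmetric and positive definite \cite{Ca,Ur}. Changing variables,
\begin{align*}
H(\nu_{y'}|\nu_y)&=\int\big(V(U)-V-\log\det DU\big)\,d\nu_y\\
&\ge\int\big(\ip{\nabla V,U-x}+\tfrac12Q[U-x]-\log\det DU\big)\,d\nu_y\\
&\ge\tfrac12Q[\delta]+\int\big(\Tr(DU-\Id)-\log\det DU\big)\,d\nu_y .
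\end{align*}
The last line uses Jensen's inequality and an integration by parts. The boundary term has the right sign, because $U(x)-x$ points into $\Omega$. Next, \eqref{eq:density} and $\Cov(\nu_{y'})\le s_0\Id$ give
\[
I(y')-H(\nu_{y'}|\nu_y)=\int\log\frac{d\nu_y}{d\mu}\,d\nu_{y'}\ge I(y)+\ip{\theta_y,\delta}-\tfrac12Q[\delta].
\]
When we add the two estimates, the terms $Q[\delta]$ cancel. Thus
\[
\Delta\ge\int\sum_i\phi(u_i)\,d\nu_y\ge0,\qquad \phi(u):=u-\log(1+u),
\]
where $u_i>-1$ are the eigenvalues of $DU-\Id$.

Now $\phi(u)\ge\phi(|u|)$, the function $v\mapsto\phi(\sqrt v)$ is concave and hence subadditive, and $\phi$ is convex. Consequently, $\ell:=\int\|DU-\Id\|_{HS}\,d\nu_y$ satisfies
\[
\Delta\ge\phi(\ell)\ge\frac{\ell^2}{2(1+\ell)},\qquad\text{and so}\qquad \ell\le2\Delta+\sqrt{2\Delta}.
\]
Apply the second inequality of Theorem \ref{thm:kls} to the mean-zero function $\ip{U(x)-x-\delta,G}$, and average over $G$. We get $\int|U-x-\delta|\,d\nu_y\le C\ell$, which implies \eqref{eq:step}.

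\medskip\noindent\emph{Step 5: proof of (ii).}
We may assume $\Lambda^*(2z)<\infty$. Put $y_j=jz/N$ and $\Delta_j=\Delta(y_j,y_{j+1})$ for $0\le j<N$. Since $\Delta(y_{j+1},y_j)\ge0$, we have $\Delta_j\le\ip{\theta_{y_{j+1}}-\theta_{y_j},z}/N$. Since also $\Delta(z,2z)\ge0$,
\[
\sum_j\Delta_j\le\frac{\ip{\theta_z,z}}N\le\frac{I(2z)}N\le\frac{2\Lambda^*(2z)}N .
\]
By Cauchy--Schwarz, $\sum_j\sqrt{\Delta_j}\le\sqrt{2\Lambda^*(2z)}$. Summing \eqref{eq:step} over $j$ and letting $N\to\infty$ proves (ii). \qed

\subsection{Comparison with a Gaussian vector}

For the rest of this section, $\mu$ is even and regular, and is scaled so that $\lambda_1=1$. Then $\lambda_*^2\ge\log2$. Define
\[
t_0:=\frac1{2400\lambda_*^2}\le10^{-3},\qquad \tau:=\inf\{s\ge0\;;\;\|A_s\|_{op}\ge4\}.
\]

\begin{lem}\label{lem:cov}
$\P(\tau\le t_0)\le1/100$.
\end{lem}

\begin{proof}
Let $\beta_0=100\lambda_*^2$ and $\beta(s)=\beta_0/(1-12\beta_0s)$. On $[0,t_0]$ we have $\beta'=12\beta^2$ and $16\le\beta_0\le\beta\le2\beta_0$. Consider
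\[
\Phi_s:=\Tr\exp\big(-\beta(s)A_s^{-1}\big).
\]
For fixed $\beta\ge16$, the increasing function $\varphi(\alpha)=e^{-\beta/\alpha}$ satisfies $\varphi''\le\psi$, where $\psi(\alpha):=\beta^2\alpha^{-4}e^{-\beta/\alpha}$ is increasing on $(0,4]$.

Fix $s<\tau\wedge t_0$, and work in an orthonormal eigenbasis of $A_s$, with eigenvalues $\alpha_i\in(0,4]$. The centered third moments of $\mu_s$ are $\sqrt{\alpha_i\alpha_j\alpha_k}\,\eta_{ijk}$, where the symmetric tensor $\eta$ obeys $\sum_{j,k}\eta_{ijk}^2\le8$ by Theorem \ref{thm:third}. The second-order term in It\^o's formula for $\Phi_s$ is
\[
\frac12\sum_{i,j,k}\frac{\varphi'(\alpha_i)-\varphi'(\alpha_j)}{\alpha_i-\alpha_j}\,\alpha_i\alpha_j\alpha_k\,\eta_{ijk}^2 ,
\]
where the quotient means $\varphi''(\alpha_i)$ if $\alpha_i=\alpha_j$. In the spirit of Guan \cite{Gu}, we charge each summand to its largest eigenvalue $\alpha$: the coefficient of $\eta_{ijk}^2$ is at most $\alpha^3\psi(\alpha)$. By the symmetry of $\eta$, the whole term is at most
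\[
\frac32\cdot8\sum_i\alpha_i^3\psi(\alpha_i)=12\beta^2\sum_i\alpha_i^{-1}e^{-\beta/\alpha_i}.
\]
The time dependence of $\beta$ cancels this quantity exactly, and the drift $-A_s^2$ contributes negatively. So the bounded process $\Phi_{s\wedge\tau\wedge t_0}$ is a supermartingale. On $\{\tau\le t_0\}$ we have $\Phi_\tau\ge e^{-\beta_0/2}$. Since $\lambda_i\le1$,
\[
\P(\tau\le t_0)\le e^{\beta_0/2}\sum_ie^{-\beta_0/\lambda_i^2}\le\sum_ie^{-\beta_0/(2\lambda_i^2)}\le\sum_{i\ge1}(1+i)^{-50}\le\frac1{100}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:gauss}
For every $0<t\le t_0$ and every bounded non-empty $S\subset\R^n$,
\[
\P\Big(\tau>t,\ |b_t|_S\ge\tfrac14\sqrt t\,w(S)\Big)\ge\frac1{20}.
\]
\end{lem}

\begin{proof}
Assume $w(S)>0$. Let $R=\int_0^{t\wedge\tau}sA_s\,dB_s$, so that $b_t=B_t-R$ on $\{\tau>t\}$ by \eqref{eq:b}. Its quadratic variation matrix satisfies $[R]\le16t^3\Id$. As in \cite{EL}, for $G$ independent of the process, $R+(16t^3\Id-[R])^{1/2}G$ has the law of $4t^{3/2}G$; this follows from $\E\exp(i\ip{u,R}+\frac12\ip{[R]u,u})=1$. Jensen's inequality gives $\E|R|_S\le4t^{3/2}w(S)$. Hence $|R|_S\ge\frac14\sqrt t\,w(S)$ with probability at most $16t\le0.016$.

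By the Gaussian Poincar\'e inequality, $\Var|G|_S\le\sup_{z\in S}|z|^2\le\frac\pi2w(S)^2$. The Paley--Zygmund inequality then shows that $|B_t|_S\ge\frac12\sqrt t\,w(S)$ with probability at least $1/12$. We conclude by Lemma \ref{lem:cov}, as $1/12-0.016-0.01>1/20$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $0<t\le t_0$ and $y=Y_t/t$. For $z\in D_p$, apply \eqref{eq:gibbs} with the measure $\nu_z$ of Theorem \ref{thm:shift}(i):
\[
-\log\rho(y+z)\le H(\nu_z|\mu)+\frac t2\int|x-z-y|^2d\nu_z(x)\le2p+\frac t2|y|^2+Ct|\lambda|^2 .
\]
The right-hand side does not depend on $z$. Since $D_p=-D_p$, inequality \eqref{eq:tangent} yields
\[
|b_t|_{D_p}\le2p+Ct|\lambda|^2+\log\int e^{\ip{Y_t,x}-t|x|^2/2}\,d\mu(x).
\]
As $H(\mu_t|\mu)\ge0$, the last term is at most $\E\big(\ip{Y_t,X}-t|X|^2/2\,\big|\,\mathcal F_t\big)$, whose expectation is $t|\lambda|^2/2$. By Lemma \ref{lem:gauss},
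\[
\frac{\sqrt t}{80}\,w(D_p)\le\E|b_t|_{D_p}\le2p+Ct|\lambda|^2 .
\]
Taking $t=\min(t_0,p/|\lambda|^2)$ and using \eqref{eq:LW}, we obtain
\[
w(Z_p(\mu))\le C\big(\sqrt p\,|\lambda|+p\,\lambda_*\big),
\]
which is the asserted upper bound.

For the law of $(\lambda_i\xi_i)$, the Gluskin--Kwapie\'n estimate \cite{GK} reads
\[
h_{Z_p}(\theta)\simeq\sqrt p\,\Big(\sum_i\lambda_i^2\theta_i^2\Big)^{1/2}+p\max_i\lambda_i|\theta_i| .
\]
Put $\theta=G$ and take expectations. The first term contributes at least $c\sqrt p\,|\lambda|$. For each $k$, the second contributes at least $p\lambda_k\E\max_{i\le k}|G_i|\ge cp\lambda_k\sqrt{\log(1+k)}$. This proves the reverse inequality. \qed

\subsection{Proof of Theorem \ref{thm:bern}}

We now take $t=t_0$. The main point is the following tail estimate, which does not involve the length of $z$.

\begin{prop}\label{prop:tail}
If $p\ge1$ and $z\in\frac12D_p$, then $\P\big(\tau>t,\ \ip{b_t,z}\ge C_1p\big)\le e^{-p/t}$.
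\end{prop}

\begin{proof}
Let $u>0$, and suppose that $\mathcal E:=\{\tau>t,\ \ip{b_t,z}\ge u\}$ has probability $e^{-k}>0$. It suffices to prove that
\begin{equation}\label{eq:goal}
u\le C(p+tk).
\end{equation}
Indeed, for $u=2Cp$ this forces $k\ge p/t$.

Since $a_s$ and $A_s$ are continuous functions of $(s,Y_s)$, we may regard $\mathcal E$ as a Borel set of paths $(Y_s)_{s\le t}$. For $x\in\R^n$, let $P_x$ be the law of $(sx+W_s)_{s\le t}$, and put $h(x):=P_x(\mathcal E)$. By the Cameron--Martin formula,
\[
\frac{dP_x}{dP_0}=e^{\ip{Y_t,x}-t|x|^2/2}.
\]
In particular $h>0$ everywhere, as $\int h\,d\mu=e^{-k}>0$. We estimate $\int h(x-z)\,d\mu(x)$ from both sides. From above, with $y=Y_t/t$, inequality \eqref{eq:tangent} gives
\begin{equation}\label{eq:upper}
\int h(x-z)\,d\mu(x)=\int_{\mathcal E}e^{t|y|^2/2}\rho(y+z)\,dP_0\le e^{-u}\int_{\mathcal E}e^{t|y|^2/2}\rho(y)\,dP_0=e^{-u-k}.
\end{equation}

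For the lower bound, let $f:=\sqrt{\log(1/h)}$. H\"older's inequality, applied to $dP_x/dP_{x'}$ on $\mathcal E$ as in the usual proof of Wang's Harnack inequality, gives
\[
f(x')^2\le(1+\varepsilon)f(x)^2+\Big(1+\frac1\varepsilon\Big)\frac t2|x-x'|^2\qquad\forall\varepsilon>0 .
\]
Optimizing over $\varepsilon$ shows that $f$ is $\sqrt{t/2}$-Lipschitz on $\R^n$. Conditionally on $\mathcal E$, the law of $X$ is $e^kh\,d\mu$. So by Jensen's inequality,
\begin{equation}\label{eq:cond}
\E\big(f(X)\,|\,\mathcal E\big)^2\le\int\log(1/h)\,e^kh\,d\mu\le k .
\end{equation}

Next we remove the conditioning. Let $M_s=\int f\,d\mu_s=\E(f(X)|\mathcal F_s)$. By \eqref{eq:sde}, Cauchy--Schwarz and Theorem \ref{thm:kls}, for $s<\tau$,
\[
\frac{d[M]_s}{ds}\le\|A_s\|_{op}\Var_{\mu_s}f\le Ct\|A_s\|_{op}^2\le Ct .
\]
Hence $\E\exp(\gamma(M_0-M_{t\wedge\tau}))\le\exp(C\gamma^2t^2)$ for all $\gamma>0$. Since $\tau>t$ on $\mathcal E$, Jensen's inequality gives
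\[
\gamma\,\E(M_0-M_t\,|\,\mathcal E)\le k+C\gamma^2t^2 .
\]
As $\mathcal E\in\mathcal F_t$, we have $\E(M_t|\mathcal E)=\E(f(X)|\mathcal E)$. Optimizing over $\gamma$ and using \eqref{eq:cond}, we find
\[
\int f\,d\mu=M_0\le(1+Ct)\sqrt k .
\]

Finally we pass to $\nu_z$. Since $\Lambda^*(2z)\le p$, Theorem \ref{thm:shift}(ii) gives
\[
\int f(x-z)\,d\nu_z(x)\le(1+Ct)\sqrt k+C\sqrt{tp}.
\]
The variance of $f(\cdot-z)$ under $\nu_z$ is at most $Ct$, by Theorems \ref{thm:shift}(i) and \ref{thm:kls}. Using $t\le1\le p$ and $2\sqrt{tkp}\le tk+p$, we obtain
\[
\int f(x-z)^2\,d\nu_z(x)\le k+C(p+tk).
\]
Moreover $H(\nu_z|\mu)\le2\Lambda^*(z)\le\Lambda^*(2z)\le p$. Therefore \eqref{eq:gibbs} yields
\[
-\log\int h(x-z)\,d\mu(x)\le k+C(p+tk).
\]
Comparing with \eqref{eq:upper}, the leading terms $k$ cancel, and \eqref{eq:goal} follows.
\end{proof}

For integers $p\ge1$, let $K_p:=\frac1{2p}D_p$. By convexity of $\Lambda^*$, all these sets lie in the bounded set $K_1$. We first claim that
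\begin{equation}\label{eq:nets}
S_p\subset K_p,\ \ \#S_p\le e^{p/(2t)}\ \ \forall p\ge1\qquad\Longrightarrow\qquad w\Big(\bigcup_pS_p\Big)\le\frac{4C_1}{\sqrt t}.
\end{equation}
Indeed, put $S=\bigcup_pS_p$. Proposition \ref{prop:tail}, applied to $\pm pz$ for each $z\in S_p$, and the union bound give
\[
\P\big(\tau>t,\ |b_t|_S>C_1\big)\le2\sum_{p\ge1}e^{-p/(2t)}<\frac1{20}.
\]
This contradicts Lemma \ref{lem:gauss} unless $\frac14\sqrt t\,w(S)\le C_1$.

Now let $S_p$ be a maximal subset of $K_p$ whose points are at mutual Euclidean distance at least $C_2/\sqrt p$. Suppose that $\#S_p>e^{p/(2t)}$ for some $p$. Choose $S'\subset S_p$ with $\lfloor e^{p/(2t)}\rfloor\ge e^{p/(4t)}$ points. Sudakov's inequality and \eqref{eq:nets} give
\[
c\,\frac{C_2}{\sqrt p}\sqrt{\frac p{4t}}\le w(S')\le\frac{4C_1}{\sqrt t},
\]
which is false if $C_2$ is a large enough universal constant. So \eqref{eq:nets} applies to the sets $S_p$ themselves. The closed convex hull $T$ of $\bigcup_p(S_p\cup-S_p)$ thus has $w(T)\le C\lambda_*$. By \eqref{eq:LW} and maximality,
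\[
Z_p(\mu)\subset2Cp\,K_p\subset2Cp\Big(T+\frac{C_2}{\sqrt p}B_2^n\Big)
\]
for every integer $p$. Other values of $p$ are handled by rounding up. In the isotropic case $\lambda_*=\sqrt{\log(1+n)}$, and Theorem \ref{thm:bern} is proved. \qed

\section{Concluding Remarks}

\subsection{Covering by other bodies}

Mendelson, Milman and Paouris \cite{MMP} conjectured that $N(Z_p(\mu),CK)\le e^{Cp}$ whenever $\mu$ is even and log-concave, and $K$ is an origin-symmetric convex body whose norm satisfies $\int\|x\|_K\,d\mu\le1$. Theorem \ref{thm:shift} gives this under one more hypothesis.

\begin{prop}
Let $\mu$ be isotropic and log-concave. If $\int\|x\|_K\,d\mu\le1$ and $\E\|G\|_K\le1$, then $N(Z_p(\mu),CK)\le e^{Cp}$ for all $p\ge1$.
\end{prop}

\begin{proof}
By the reductions of Section \ref{sec:prelim}, we may assume that $\mu$ is even and regular, with $\int\|x\|_K\,d\mu\le2$. The function $f=\operatorname{dist}(\cdot,4K)$ vanishes on a set of measure at least $1/2$, so $\int f\,d\mu\le C$ by Theorem \ref{thm:kls}. Let $z\in\frac12D_p$ and $L=4K+C\sqrt p\,B_2^n$. Theorem \ref{thm:shift}(ii) and Markov's inequality give $\nu_z(z+L)\ge1/2$. Since $H(\nu_z|\mu)\le p$, inequality \eqref{eq:gibbs} implies $\mu(z+L)\ge e^{-2p}/4$. A maximal disjoint family of such translates shows that $N(\frac12D_p,2L)\le4e^{2p}$. It remains to apply \eqref{eq:LW} and the dual Sudakov inequality $N(\sqrt p\,B_2^n,K)\le e^{Cp}$.
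\end{proof}

For isotropic $\mu$, one has $\E\|G\|_K\le C\sqrt{\log(1+n)}\int\|x\|_K\,d\mu$, by \cite{BK} and Theorem \ref{thm:third}. The conjecture therefore holds with $CK$ replaced by $C\sqrt{\log(1+n)}\,K$.

\subsection{Possible refinements}

Apart from the final evaluation of $\lambda_*$, the proof of Theorem \ref{thm:bern} did not use isotropy. For any centered log-concave $\mu$, it provides $T$ with $w(T)\le C\lambda_*$ and $Z_p(\mu)\subset C(\sqrt p\,\lambda_1B_2^n+pT)$ for all $p\ge1$. We do not know whether $\lambda_1B_2^n$ can be replaced here by $Z_2(\mu)$; such a statement would contain both Theorem \ref{thm:main} and Theorem \ref{thm:bern}. We also leave open whether $\log(1+n)$ in Corollary \ref{cor:cover} can be replaced by $\log(2+nr^2/p)$, as the product exponential measure suggests.

\end{document}
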